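\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the classification of isothermic tori\\
with one family of planar curvature lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
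\maketitle

\begin{abstract}
The local description of isothermic surfaces with one family of planar curvature lines goes back to Darboux in 1883. In 2023, Bobenko, Hoffmann and Sageman-Furnas completed his integration of the Gauss--Codazzi equations and determined the cylinders and tori in this class.

We give a short, self-contained proof of their classification. Rolling the curvature lines into one plane produces a holomorphic map $\gamma$, and $p=\gamma''/\gamma'$ satisfies $p'^2=P(p)$ for a real quartic $P$. Closedness of the curves forces a rhombic period lattice. The theta function formulas are then read off from zeros and poles.
\end{abstract}

\tableofcontents

\section{Introduction}

A surface is isothermic if its curvature lines can be parametrized conformally. Isothermic surfaces with planar curvature lines have supplied two well-known compact examples. Wente's constant mean curvature tori~\cite{Wente} have such a family of curvature lines~\cite{Abresch,Walter}, and the first compact Bonnet pairs were built from isothermic tori of this kind~\cite{Bonnet}.

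In 1883, Darboux~\cite{Darboux} integrated the local problem in theta functions. Bobenko, Hoffmann and Sageman-Furnas~\cite{BHS} found that closed curvature lines require a rhombic lattice, which Darboux had not considered, and they classified the resulting cylinders and tori~\cite[Theorems 5 and 7]{BHS}. Their proof has a long analytic part. The Gauss--Codazzi equations are reduced to a harmonic and a Riccati equation for the metric. The Riccati coefficients are found by solving a Lam\'e equation. Darboux's solution of the Riccati equation is verified through a theta identity in three variables, and the frame and the immersion are integrated from it. Finally, the closing condition is analyzed for each real reduction, using product expansions, a modular transformation and termwise estimates.

The purpose of this paper is to prove the same classification without these steps. We work with the plane curves from the start and never solve for the metric.

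In Section~\ref{sec:local} we roll the planes of the curvature lines onto a fixed plane. The curves become the images of horizontal lines under a holomorphic map $\gamma$, and the speed of each curve is an affine function of its position. Proposition~\ref{prop:quartic} deduces from this, in a few lines, that
\[
 p=\frac{\gamma''}{\gamma'}\qquad\text{satisfies}\qquad
 p'^2=\tfrac14p^4+a_2p^2+a_1p+a_0,\qquad a_0,a_1,a_2\in\R .
\]
This equation is the main simplification. It replaces the Lam\'e equation and the integration of the Riccati equation.

Section~\ref{sec:global} contains the global theory. Rectangular lattices are excluded by counting poles: $\gamma$ would need a pole on each of two real ovals, and it has only one pole. The rhombic closing condition is settled in Lemma~\ref{lem:critical} by concavity and the heat equation. Theorem~\ref{thm:cylinders} classifies the cylinders, including the limiting case in which the planes are tangent to a cylinder, and Theorem~\ref{thm:tori} classifies the tori. The argument covers degenerate quartics and turning points of the reparametrization function, and it assumes neither analyticity nor the absence of umbilics.

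Several ingredients are not new. The theorems and their formulas are those of~\cite{BHS}, whose quaternionic notation we keep. Rolling out planar curvature lines is due to Ribaucour, and Darboux knew that it turns an isothermic surface into a holomorphic map. See Hoffmann and Szewieczek~\cite{HS} for this history and for a discrete version. The affine formula for the speed appears in~\cite{BHS}, where it is checked by residues, as in our Lemma~\ref{lem:model}, and used to show that the curves are constrained hyperbolic elastica. There it comes after the explicit solution, while here it is the starting point. The threshold lattice also occurs in the work of Lin and Wang~\cite{LW} on Green functions of rhombic tori, which contains most of Lemma~\ref{lem:critical} with a different proof. Our proofs use none of these results. The elastica and the spherical curvature lines studied in~\cite{BHS} are not treated here.

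\section{Preliminaries}

\subsection{Isothermic cylinders and tori}

Let $I\subset\R$ be an open interval. A smooth immersion $f:\R\times I\to\R^3$ is \emph{isothermic} if it is conformal and $f_{uv}$ is tangent to it. It is a \emph{cylinder with closed $u$-curves} if $f(u+L,v)=f(u,v)$ for some $L>0$. It is a \emph{torus} if $I=\R$ and $f$ has a lattice of periods of rank two.

Suppose the $u$-curves are closed and planar. A closed regular curve does not lie in a line. Hence it determines its plane, and an affine function on that plane is determined by its values on the curve. The family is \emph{generic} if the normals of the planes span $\R^3$. The planes \emph{belong to a pencil} if they are all parallel or all contain one line, as for surfaces of revolution. The planes of a generic family do not belong to a pencil.

We classify up to similarities of $\R^3$ and coordinate changes $(u,v)\mapsto(ku+u_0,kv)$ with $k\in\R\setminus\{0\}$.

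\subsection{Quaternions}

We identify $\R^3$ with the imaginary quaternions and $\C$ with the span of $1$ and $\qi$. Thus $\C\qj$ is the plane spanned by $\qj$ and $\qk$. A unit quaternion $\Phi$ acts by the rotation $X\mapsto\Phi^{-1}X\Phi$. For constant $X$, and for $\zeta,A\in\C$,
\begin{equation}\label{eq:quat}
 (\Phi^{-1}X\Phi)'=\Phi^{-1}[X,\Phi'\Phi^{-1}]\Phi,\qquad
 [\zeta\qj,A\qk]=2\Re(A\bar\zeta)\,\qi .
\end{equation}

\subsection{Theta functions and elliptic functions}

We use the conventions of~\cite[Chapters 20, 21]{WW}, with $q=e^{i\pi\tau}$. The function $\vt_1$ is odd, its zeros are simple and form the lattice $\pi\Z+\pi\tau\Z$, and
\[
 \vt_1(x+\pi)=-\vt_1(x),\qquad \vt_1(x+\pi\tau)=-q^{-1}e^{-2ix}\vt_1(x).
\]
The function $\vt_2(x)=\vt_1(x+\frac\pi2)$ is even. The sum $(\log\vt_1)''+\wp$ is constant, where $\wp$ is the Weierstrass function of this lattice. The zeros of $\wp'$ are simple and lie at the three half periods.

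For a rhombic lattice, $\tau=\frac12+i\lambda$ with $\lambda>0$, put $t=e^{-2\pi\lambda}$. Then
\begin{equation}\label{eq:series}
 \vt_2(x)=2q^{1/4}\,\Theta(x),\qquad
 \Theta(x)=\sum_{n\ge0}(-t)^{n(n+1)/2}\cos(2n+1)x .
\end{equation}
So $\vt_1$ and $\vt_2$ are real on $\R$ up to the common factor $q^{1/4}$. Termwise differentiation gives the heat equation $\partial_\lambda\vt_2=\frac\pi4\vt_2''$. We also need Jacobi's identity~\cite[Theorem 357]{HW},
\begin{equation}\label{eq:jacobi}
 \sum_{n\ge0}(-1)^n(2n+1)\,t^{n(n+1)/2}=\prod_{n\ge1}(1-t^n)^3 .
\end{equation}

Lastly, if $P$ is a quartic with simple roots, then the nonconstant solutions of $p'^2=P(p)$ are the translates of one elliptic function of order two~\cite[\S20.6]{WW}.

\section{Isothermic surfaces with planar curvature lines: local theory}\label{sec:local}

\subsection{The rolling frame}

Let $f$ be an immersion whose $u$-curves are closed and planar. The planes have a smooth unit normal $N(v)$, given locally by normalizing $f_u(u_1,v)\times f_u(u_2,v)$. Choose a smooth unit quaternion $\Phi(v)$ with $N=\Phi^{-1}\qi\Phi$ and a smooth point $o(v)$ in each plane. Replacing $\Phi$ by a suitable $e^{\qi\alpha(v)}\Phi$ removes the $\qi$-component of $\Phi'\Phi^{-1}$. Moving $o$ within the plane then removes the component of $o'$ along the plane. Each step is a quadrature. We obtain
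\begin{equation}\label{eq:rolling}
 f=o+\Phi^{-1}\,\Gamma\qj\,\Phi,\qquad \Phi'\Phi^{-1}=A\qk,\qquad o'=bN,
\end{equation}
with $\Gamma(u,v)\in\C$, $A(v)\in\C$ and $b(v)\in\R$. By~\eqref{eq:quat}, the point with fixed coordinate $\zeta$ in the moving plane has velocity $\ell_v(\zeta)N$, where $\ell_v$ is the real affine function
\[
 \ell_v(\zeta)=2\Re\bigl(A(v)\bar\zeta\bigr)+b(v).
\]
In particular,
\begin{equation}\label{eq:tangents}
 f_u=\Phi^{-1}\Gamma_u\qj\,\Phi,\qquad
 f_v=\Phi^{-1}\Gamma_v\qj\,\Phi+\ell_v(\Gamma)N .
\end{equation}

\begin{lemma}\label{lem:pencil}
The planes belong to a pencil if and only if all the $\ell_v$ are multiples of one affine function.
\end{lemma}
\begin{proof}
The planes are parallel exactly when $A\equiv0$, that is, when every $\ell_v$ is a constant function. A point $o+\Phi^{-1}\zeta(v)\qj\,\Phi$ is at rest exactly when $\zeta'\equiv0$ and $\ell_v(\zeta)\equiv0$. So the planes share a line exactly when all the $\ell_v$ vanish on one line.
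\end{proof}

\begin{lemma}\label{lem:isothermic}
A map~\eqref{eq:rolling} with $\Gamma_u\neq0$ is an isothermic immersion if and only if there are smooth real functions $w(v)$ and $c(v)$ with
\begin{equation}\label{eq:structure}
 \Gamma_v=i\,w'\,\Gamma_u,\qquad \ell_v(\Gamma)=c\,|\Gamma_u|,\qquad w'^2+c^2=1 .
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:tangents}, conformality means that $\Gamma_v=is\Gamma_u$ and $\ell_v(\Gamma)=c|\Gamma_u|$ for real functions $s(u,v)$ and $c(u,v)$ with $s^2+c^2=1$. Put $B=N\times f_u/|f_u|$. Then $f_v=|f_u|(sB+cN)$, and the unit normal of $f$ is $n=sN-cB$. Since $B_u$ is parallel to $f_u$,
\[
 \langle f_{uv},n\rangle=-\langle f_v,n_u\rangle=|f_u|\,(sc_u-cs_u).
\]
As $ss_u+cc_u=0$, this vanishes exactly when $s$ and $c$ are independent of $u$ (Joachimsthal's theorem). Let $w$ be a primitive of $s$.
\end{proof}

\subsection{A quartic differential equation}

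The first equation in~\eqref{eq:structure} will say that $\Gamma$ is holomorphic in $u+iw$. The second one then has the following consequence.

\begin{proposition}\label{prop:quartic}
Let $\gamma$ be holomorphic on a horizontal strip, with $\gamma'\ne0$. Suppose that on each horizontal line, $|\gamma'|$ is a real affine function of $\gamma$. Then $p=\gamma''/\gamma'$ is constant or satisfies
\begin{equation}\label{eq:quartic}
 p'^2=P(p),\qquad P(p)=\tfrac14p^4+a_2p^2+a_1p+a_0,\qquad a_0,a_1,a_2\in\R .
\end{equation}
\end{proposition}
\begin{proof}
Write $z=u+iw$, $\gamma'=e^{h+i\sigma}$ and $p=x+iy$, so that $x=h_u$ and $y=\sigma_u$. On a fixed horizontal line, differentiate the hypothesis and divide by $e^h$. This gives $x=K(\sigma)$, where $K$ is a linear combination of cosine and sine. Hence $x_u=K'(\sigma)y$ and $x_{uu}=K'(\sigma)y_u-xy^2$. Eliminating $K'(\sigma)$,
\begin{equation}\label{eq:eliminated}
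 y\,x_{uu}-x_uy_u+xy^3=0
\end{equation}
on the whole strip.

Let $p$ be nonconstant. Near a point where $p'\ne0$ and $y\ne0$, use $p$ as a coordinate ranging over a small disc, and define a holomorphic function $P$ by $p'^2=P(p)$. Then $2p''=P'(p)$, so $2x_uy_u=\Im P$ and $2x_{uu}=\Re P'=\partial_y\Im P$. Equation~\eqref{eq:eliminated} becomes
\[
 (y\,\partial_y-1)\Im P=-2xy^3 .
\]
One solution is $\Im\frac14p^4=x^3y-xy^3$. Therefore $H=\Im(P-\frac14p^4)$ satisfies $yH_y=H$, that is, $H/y$ depends only on $x$. Since $H$ is harmonic, $H=y(2a_2x+a_1)=\Im(a_2p^2+a_1p)$ with real $a_1,a_2$. This proves~\eqref{eq:quartic} locally, and the identity theorem extends it to the strip.
\end{proof}

\section{Isothermic surfaces with closed planar curvature lines: global theory}\label{sec:global}

\subsection{The holomorphic map of a cylinder}

\begin{lemma}\label{lem:strip}
Let $f$ be an isothermic cylinder with closed planar $u$-curves whose planes do not belong to a pencil. Then $cw'\not\equiv0$ and
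\[
 \Gamma(u,v)=\gamma\bigl(u+iw(v)\bigr),
\]
where $\gamma$ is $L$-periodic on $\R+iw(I)$ and holomorphic in the interior $S$ of this strip. The functions $\gamma$ and $\gamma'$ are continuous on $\R+iw(I)$, and $\gamma'$ has no zeros there. On $S$, the function $p=\gamma''/\gamma'$ is constant or satisfies~\eqref{eq:quartic}.
\end{lemma}
\begin{proof}
Suppose $cw'\equiv0$. Since $w'^2+c^2=1$ and $I$ is connected, either $c\equiv0$, or $w'\equiv0$ and $c=\pm1$. In both cases~\eqref{eq:structure} shows that $\ell_v$ is independent of $v$, contrary to Lemma~\ref{lem:pencil}.

Expand $\Gamma=\sum_n\Gamma_n(v)e^{in\nu u}$ with $\nu=2\pi/L$. By~\eqref{eq:structure}, $\Gamma_n'=-n\nu w'\Gamma_n$, so $\Gamma_n=\gamma_ne^{-n\nu w}$ with constants $\gamma_n$. Put $\gamma(z)=\sum_n\gamma_ne^{in\nu z}$. This series and its derivative converge absolutely on every line $\Im z=w(v)$, hence uniformly between any two such lines. Also $\gamma'(u+iw(v))=\Gamma_u\neq0$.

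An interval on which $cw'\neq0$ gives a substrip on which $|\gamma'|=\ell_v(\gamma)/c(v)$. Apply Proposition~\ref{prop:quartic} there, and then the identity theorem.
\end{proof}

We may \emph{normalize} $\gamma$ by replacing it with $C\gamma(kz+z_0)+C'$, where $k\in\R\setminus\{0\}$, $C\in\C\setminus\{0\}$ and $z_0,C'\in\C$. This amounts to a similarity, a coordinate change, and new constants of integration for $\Phi$, $o$ and $w$.

\subsection{Periodic solutions of the quartic equation}

For $\tau=\frac12+i\lambda$ and $0\le\omega<\frac\pi2$, put $\Lambda=2\pi\Z+2\pi\tau\Z$ and
\begin{equation}\label{eq:phi}
 \varphi(z)=\frac{\vt_2\bigl(\frac{z-\omega}2\bigr)}{\vt_1\bigl(\frac{z+\omega}2\bigr)},
 \qquad\text{so that}\qquad
 \varphi(z+2\pi)=\varphi(z),\quad \varphi(z+2\pi\tau)=-e^{2i\omega}\varphi(z).
\end{equation}
This function is real on $\R$. It has simple poles at $-\omega+\Lambda$ and simple zeros at $\pi+\omega+\Lambda$.

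\begin{proposition}\label{prop:periodic}
Let $\gamma$ be holomorphic and $L$-periodic on a horizontal strip, with $\gamma'\neq0$. Suppose $p=\gamma''/\gamma'$ is constant or satisfies~\eqref{eq:quartic}. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\gamma$ is a M\"obius transformation of $e^{i\mu z}$ for some real $\mu\ne0$.
\item[(b)] After normalization, $\gamma'=-i\varphi^2$, with $\tau=\frac12+i\lambda$, $0\le\omega<\frac\pi2$ and $\vt_2'(\omega)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $p$ is constant, then $\gamma'=Ce^{pz}$, and periodicity of $\gamma$ gives (a). Let $p$ be nonconstant. If $P$ has simple roots, $p$ is elliptic. If $P$ has a multiple root $p_0$, then $\eta=1/(p-p_0)$ satisfies
\begin{equation}\label{eq:linear}
 \eta'^2=\tfrac14+p_0\eta+\tfrac12P''(p_0)\eta^2,\qquad\text{hence}\qquad
 2\eta''=p_0+P''(p_0)\eta .
\end{equation}
Either way, $p$ is meromorphic on $\C$. Comparing Laurent coefficients in~\eqref{eq:quartic}, which has no cubic term, shows that at every pole $z_1$
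\begin{equation}\label{eq:laurent}
 p=\frac{\pm2}{z-z_1}+O(z-z_1).
\end{equation}
Thus $\gamma'$ continues meromorphically to $\C$, with double zeros where the residue of $p$ is $2$, and double poles without residue where it is $-2$. So $\gamma$ is meromorphic and $L$-periodic on $\C$.

\emph{A real multiple root.} A nonconstant periodic solution of~\eqref{eq:linear} has the form $\eta=C_0+C_+e^{i\mu z}+C_-e^{-i\mu z}$ with $\mu>0$. Hence $p-p_0$ decays exponentially as $\Im z$ tends to one of $\pm\infty$. There $\gamma'=Ce^{p_0z}(1+o(1))$ with $C\ne0$, uniformly for bounded $\Re z$. As $p_0$ is real, periodicity forces $p_0=0$. Then the integral of $\gamma'$ over a period tends to $CL\neq0$, a contradiction.

\emph{A nonreal multiple root.} Its conjugate is also a multiple root, and the roots sum to zero. So $P=\frac14(p^2+\mu^2)^2$ with $\mu>0$, and $2p'=\pm(p^2+\mu^2)$. With the plus sign, the Schwarzian derivative $p'-\frac12p^2=\frac12\mu^2$ of $\gamma$ equals that of $e^{i\mu z}$, which gives (a). With the minus sign, $p=\mu\cot\frac\mu2(z-z_0)$ and $\gamma'=C\sin^2\frac\mu2(z-z_0)$, which has no periodic primitive.

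\emph{Simple roots.} Since $P$ is positive for large real arguments, some translate of $p$ is real on a real interval. So we may assume $p(\bar z)=\overline{p(z)}$. The period lattice of $p$ is then invariant under conjugation. After a real scaling it is $\Lambda=2\pi\Z+2\pi\tau\Z$ with $\tau=i\lambda$ or $\tau=\frac12+i\lambda$, and $L\in2\pi\Z$. Modulo $\Lambda$, the function $p$ has two poles, with residues $-2$ and $2$. So $\gamma$ has just one pole modulo $\Lambda$.

Every horizontal line on which $p$ is real must contain a pole of $\gamma$. Indeed, $\gamma'$ has a meromorphic square root, with logarithmic derivative $p/2$. On such a line $\gamma'$ is therefore a constant times the square of a real function. If there were no pole, its integral over a period could not vanish. For $\tau=i\lambda$, the function $p$ is real on the two lines $\Im z=0$ and $\Im z=\pi\lambda$, which are disjoint modulo $\Lambda$. This would require two poles. Hence $\tau=\frac12+i\lambda$.

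Conjugation preserves the residues of $p$, so each pole $z_1$ has $z_1-\bar z_1\in\Lambda\cap i\R=4\pi i\lambda\Z$. Thus both poles are congruent to real points. After a real translation, the pole with residue $-2$ is at $-\omega$ and the other is at $\pi+\omega$, with $|\omega|<\frac\pi2$. Using $z\mapsto-z$, we may take $\omega\ge0$. The elliptic functions $p$ and $2\varphi'/\varphi$ now have the same principal parts and are real on $\R$. So $\gamma'=C\varphi^2e^{\kappa z}$ with real $\kappa$, and periodicity gives $\kappa=0$. The constant Laurent coefficient of $p=2\varphi'/\varphi$ at $-\omega$ is $-\vt_2'(\omega)/\vt_2(\omega)$. It vanishes by~\eqref{eq:laurent}. Normalizing $C=-i$ gives (b).
\end{proof}

\subsection{The critical parameter}

\begin{lemma}\label{lem:critical}
Let $\tau=\frac12+i\lambda$. There is exactly one $\lambda_0>0$ for which $\vt_2''(0)=0$. If $\lambda\ge\lambda_0$, then $\vt_2'$ has no zero in $(0,\frac\pi2)$. If $\lambda<\lambda_0$, it has exactly one zero $\omega$ there, and $\omega<\frac\pi4$.
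\end{lemma}
\begin{proof}
The function $g=\vt_2'/\vt_2=\Theta'/\Theta$ is real and odd on $(-\frac\pi2,\frac\pi2)$, with a simple pole of residue $1$ at $\frac\pi2$. We have $g''(x)=-\wp'(x+\frac\pi2)$. Of the three half periods, only $\frac\pi2$ is congruent to a real point. So $g''$ has a single, simple zero in this interval, at $0$. Near $\frac\pi2$ it is negative. Hence
\[
 g''<0\ \text{ on }(0,\tfrac\pi2),\qquad g'''(0)<0 .
\]
Thus $g$ is strictly concave on $(0,\frac\pi2)$, starts at $0$ and tends to $-\infty$. It has a zero there exactly when
$m(\lambda)=g'(0)=\vt_2''(0)/\vt_2(0)$ is positive. This zero is unique, and $g$ is positive before it.

The heat equation gives $\partial_\lambda g=\frac\pi4(g'+g^2)'$, and so
\[
 \frac{dm}{d\lambda}=\frac\pi4\bigl(g'''(0)+2m^2\bigr).
\]
This is negative at every zero of $m$. So $m$ has at most one zero, where it passes from positive to negative. Now $\Theta$ does not vanish on $[0,\frac\pi2)$ for any $t$, and $\Theta(0)\to1$ as $t\to0$, so $\Theta>0$ there. Therefore $-m$ has the sign of
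\begin{equation}\label{eq:halphen}
 -\Theta''(0)=\sum_{n\ge0}(2n+1)^2(-t)^{n(n+1)/2}=1-9t-25t^3+49t^6+\cdots .
\end{equation}
This is positive for small $t$. At $t=\frac19$ it is negative, since the first three terms sum to $-\frac{25}{729}$ and the rest is less than $10^{-3}$ in absolute value. Hence $\lambda_0$ exists, and $m>0$ exactly for $\lambda<\lambda_0$.

Finally, $(-1)^{n(n+1)/2}\sin\frac{(2n+1)\pi}4=(-1)^n/\sqrt2$. By~\eqref{eq:series} and~\eqref{eq:jacobi},
\[
 \Theta'(\tfrac\pi4)=-\frac1{\sqrt2}\prod_{n\ge1}(1-t^n)^3<0 .
\]
So $g(\frac\pi4)<0$, which gives $\omega<\frac\pi4$.
\end{proof}

\begin{remark}
The root $e^{-2\pi\lambda_0}\approx0.1076539$ of~\eqref{eq:halphen} is Halphen's constant~\cite[\S4.5]{Finch}, and $\lambda_0\approx0.35473$.
\end{remark}

\subsection{The plane curves and their axes}

Let $\tau=\frac12+i\lambda$, $0\le\omega<\frac\pi2$ and $\vt_2'(\omega)=0$. The real number $\rho=2\vt_2(\omega)/\vt_1'(0)$ is the residue of $\varphi$ at $-\omega$. For $0<w<2\pi\lambda$ define
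\begin{equation}\label{eq:W}
 W_1(w)=\frac i\rho\,\varphi(2iw-\omega)
 =i\,\frac{\vt_1'(0)}{2\vt_2(\omega)}\,\frac{\vt_2(\omega-iw)}{\vt_1(iw)} .
\end{equation}
If $\omega>0$, put
\begin{equation}\label{eq:gammaCone}
 \gamma(z)=-i\,\frac{2\vt_2(\omega)^2}{\vt_1'(0)\vt_1(2\omega)}\,
 \frac{\vt_1\bigl(\frac{z-3\omega}2\bigr)}{\vt_1\bigl(\frac{z+\omega}2\bigr)},
 \qquad r(w)=0 .
\end{equation}
If $\omega=0$, then $W_1$ is real, and we put
\begin{equation}\label{eq:gammaCyl}
 \gamma(z)=2i\,\frac{\vt_2(0)^2}{\vt_1'(0)^2}\,\frac{\vt_1'(z/2)}{\vt_1(z/2)},
 \qquad r(w)=\frac{\vt_2(0)}{\vt_1'(0)}\,\frac{\vt_2'(iw)}{\vt_1(iw)} .
\end{equation}
In both cases $\gamma$ is $2\pi$-periodic and $\overline{\gamma(z)}=-\gamma(\bar z)$. Its only pole modulo $\Lambda$ is a simple pole at $-\omega$ with residue $i\rho^2$. Under $z\mapsto z+2\pi\tau$, it is multiplied by $e^{4i\omega}$ if $\omega>0$, and increases by $\rho^2$ if $\omega=0$.

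\begin{lemma}\label{lem:model}
\begin{enumerate}
\item[(i)] If $\omega>0$, then $\gamma'=-i\varphi^2$. If $\omega=0$, then $-i\varphi^2$ has a primitive with a real period exactly when $\lambda=\lambda_0$, and in that case $\gamma'=-i\varphi^2$.
\item[(ii)] Whenever $\gamma'=-i\varphi^2$, we have for real $u$ and $0<w<2\pi\lambda$
\[
 |\gamma'(u+iw)|=\mathcal L_w\bigl(\gamma(u+iw)\bigr),\qquad
 \mathcal L_w(\zeta)=2\Re\bigl(W_1(w)\bar\zeta\bigr)+r(w).
\]
\item[(iii)] In the situation of (ii), there is no interval of $w$ on which all the $\mathcal L_w$ are multiples of one affine function.
\end{enumerate}
\end{lemma}
\begin{proof}
An entire function with multipliers $1$ and $e^{4i\omega}$ along $2\pi$ and $2\pi\tau$ is bounded. So it is constant, and it is zero if $\omega>0$. We use this twice.

(i) Since $\vt_2'(\omega)=0$, the principal part of $\varphi^2$ at $-\omega$ is $\rho^2/(z+\omega)^2$. So $\gamma'+i\varphi^2$ is entire, and it has the above multipliers. For $\omega>0$ it vanishes. For $\omega=0$ it equals its value $\frac{i}4\rho^2\,\vt_2''(0)/\vt_2(0)$ at $z=\pi$. As $\gamma$ is periodic, the claim follows from Lemma~\ref{lem:critical}.

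(ii) Fix $w$. For real $u$, the difference $|\gamma'|-2\Re(W_1\bar\gamma)$ is
\[
 D(u)=\varphi(u+iw)\varphi(u-iw)-\overline{W_1}\,\gamma(u+iw)+W_1\,\gamma(u-iw).
\]
As a function of complex $u$, $D$ has the above multipliers. (For $\omega=0$ the additive periods cancel, because $W_1$ is real.) Its possible poles $-\omega\pm iw$ are distinct modulo $\Lambda$, hence simple. The residue at $-\omega+iw$ is $\rho\,\varphi(2iw-\omega)+i\rho^2W_1=0$, and the other residue is its conjugate. So $D$ is constant, and $D=0$ if $\omega>0$. If $\omega=0$, evaluate at $u=\pi+iw$ and use $\varphi(\pi)=\gamma(\pi)=0$. This gives $D=-W_1\gamma(\pi+2iw)=r(w)$ for $w\ne\pi\lambda$. The remaining value of $w$ follows by continuity.

(iii) By analyticity, the $\mathcal L_w$ would be proportional for all $w\in(0,2\pi\lambda)$. Let $\omega>0$. By~\eqref{eq:phi} and~\eqref{eq:W}, $W_1\sim1/(2w)$ as $w\to0$, and $W_1\sim e^{4i\omega}/(2(w-2\pi\lambda))$ as $w\to2\pi\lambda$. But $e^{4i\omega}$ is not real, since $\omega<\frac\pi4$. For $\omega=0$ we have $W_1(\pi\lambda)=0$, so $\mathcal L_{\pi\lambda}$ is a nonzero constant by (ii), whereas $W_1\not\equiv0$.
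\end{proof}

\subsection{Classification of cylinders}

\begin{definition}
A pair of smooth functions $w:I\to(0,2\pi\lambda)$ and $c:I\to\R$ is \emph{$\tau$-admissible} if $w'^2+c^2=1$.
\end{definition}

In~\cite{BHS} the function $c$ is written $\sqrt{1-w'^2}$ and is allowed to change sign. The preceding results combine into the classification.

\begin{theorem}[Bobenko--Hoffmann--Sageman-Furnas]\label{thm:cylinders}
Let $f$ be an isothermic cylinder with closed planar $u$-curves whose planes do not belong to a pencil. Up to a similarity and a coordinate change, there are $\tau=\frac12+i\lambda$ with $0<\lambda\le\lambda_0$ and a $\tau$-admissible pair $(w,c)$ with $cw'\not\equiv0$ such that one of the following holds.
\begin{enumerate}
\item (Cone) $\lambda<\lambda_0$, $\omega$ is the unique zero of $\vt_2'$ in $(0,\frac\pi4)$, and
\begin{equation}\label{eq:cone}
 f(u,v)=\Phi(v)^{-1}\,\gamma\bigl(u+iw(v)\bigr)\qj\,\Phi(v),\qquad
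 \Phi'\Phi^{-1}=c\,W_1(w)\,\qk,
\end{equation}
with $W_1$ and $\gamma$ given by~\eqref{eq:W} and~\eqref{eq:gammaCone}. The family is generic. Its planes pass through the origin, so they are tangent to a cone with this apex.
\item (Cylinder) $\lambda=\lambda_0$, $\omega=0$, and
\begin{equation}\label{eq:cyl}
 f(u,v)=(\Im\gamma)\,\qk+(\Re\gamma)\,\qj\,e^{2a\qk}+\int^v c\,r(w)\,\qi\,e^{2a\qk}\,dv,
 \qquad a'=c\,W_1(w),
\end{equation}
with $\gamma=\gamma(u+iw(v))$, $r$ and $W_1$ given by~\eqref{eq:gammaCyl} and~\eqref{eq:W}. The family is not generic. Its planes are parallel to $\qk$, so they are tangent to a cylinder.
\end{enumerate}
In particular, every isothermic cylinder with one generic family of closed planar curvature lines is given by~\eqref{eq:cone}. Conversely, all such data define an isothermic cylinder of the stated kind, with $u$-period $2\pi$.
\end{theorem}
\begin{proof}
Take $\gamma$ from Lemma~\ref{lem:strip} and apply Proposition~\ref{prop:periodic}. By continuity, no line $\Im z=w(v)$ contains a pole of $\gamma$, and $\ell_v(\gamma)=c|\gamma'|$ on each of these lines.

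In case (a) we can normalize to $\gamma=\xi$ or $\gamma=\frac{\xi+1}{\xi-1}$, where $\xi=e^{i\mu z}$. Then
\[
 |\gamma'|=|\mu\xi|\qquad\text{or}\qquad |\gamma'|=\frac{2|\mu\xi|}{|\xi|^2-1}\,\Re\gamma ,
\]
and $|\xi|$ is constant on horizontal lines. So all the $\ell_v$ are multiples of $1$, or all are multiples of $\Re\zeta$. This contradicts Lemma~\ref{lem:pencil}.

Thus (b) holds. Every line $\Im z\in2\pi\lambda\Z$ contains poles of $\gamma'=-i\varphi^2$, so $w(I)$ lies strictly between two consecutive ones. Translation by $2\pi\tau$ only multiplies $\gamma'$ by a constant, so we may assume $0<w<2\pi\lambda$. If $\omega>0$, Lemma~\ref{lem:critical} shows that $\lambda<\lambda_0$ and identifies $\omega$. If $\omega=0$, Lemma~\ref{lem:model}(i) shows that $\lambda=\lambda_0$. After adding a constant, $\gamma$ is given by~\eqref{eq:gammaCone} or~\eqref{eq:gammaCyl}.

By Lemma~\ref{lem:model}(ii), the affine functions $\ell_v$ and $c\,\mathcal L_{w(v)}$ agree on a closed curve, so they are equal. That is,
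\begin{equation}\label{eq:Ab}
 A=c\,W_1(w),\qquad b=c\,r(w).
\end{equation}
For $\omega>0$ the point $o$ is constant, and~\eqref{eq:rolling} becomes~\eqref{eq:cone}. The family is generic, because planes through one point whose normals do not span $\R^3$ share a line. For $\omega=0$ the function $A$ is real. So $\Phi=e^{a\qk}$ up to a fixed rotation, and~\eqref{eq:rolling} becomes~\eqref{eq:cyl}.

Conversely, given the data, put $\Gamma=\gamma(u+iw(v))$ and define $A,b$ by~\eqref{eq:Ab}. The function $\gamma'=-i\varphi^2$ has no zeros or poles in $0<\Im z<2\pi\lambda$. By Lemma~\ref{lem:model}(ii), equations~\eqref{eq:structure} hold, so $f$ is isothermic by Lemma~\ref{lem:isothermic}. Since $cw'\not\equiv0$, Lemmas~\ref{lem:model}(iii) and~\ref{lem:pencil} show that the planes do not belong to a pencil.
\end{proof}

\subsection{Closing the cylinders into tori}

Suppose that the pair $(w,c)$ in~\eqref{eq:cone} is periodic, with least period $\V$. The equation for $\Phi$ then has periodic coefficients, so $\Phi(v+\V)=\Phi(v)M$ with $M=\Phi(0)^{-1}\Phi(\V)$. Hence
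\begin{equation}\label{eq:monodromy}
 f(u,v+\V)=M^{-1}f(u,v)\,M .
\end{equation}
Let $\theta\in[0,\pi]$ be the angle of this rotation. The surface consists of rotated copies of the \emph{fundamental piece} $0\le v\le\V$.

\begin{theorem}[Bobenko--Hoffmann--Sageman-Furnas]\label{thm:tori}
Up to similarities and coordinate changes, the isothermic tori with one generic family of planar curvature lines are exactly the surfaces~\eqref{eq:cone} for which $(w,c)$ is periodic, $cw'\not\equiv0$, and $\theta\in2\pi\Q$. If $\theta=0$, the torus closes after one period of $(w,c)$. Otherwise it closes after $k>1$ fundamental pieces, where $k$ is the order of the rotation~\eqref{eq:monodromy}.
\end{theorem}
\begin{proof}
Such data give a torus by~\eqref{eq:monodromy}. Conversely, let $f$ be such a torus. If it had no period $(L,0)$ with $L>0$, each $u$-line would be dense in the torus. Then $f$ would immerse a compact surface into a plane, which is impossible. So the $u$-curves are closed, and $f$ is given by~\eqref{eq:cone}.

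Let $(u_0,V)$ be a period of $f$ with $V>0$. The planes at $v$ and $v+V$ coincide, so after doubling the period we have $N(v+V)=N(v)$. Therefore
\[
 w'=\frac{\langle f_v,N\times f_u\rangle}{|f_u|^2}\qquad\text{and}\qquad
 c=\frac{\langle f_v,N\rangle}{|f_u|}
\]
are $V$-periodic. Since $w$ is bounded, it is $V$-periodic too. Comparing $|f_u|$ at $(u,v)$ and $(u+u_0,v+V)$ now gives $|\gamma'(z+u_0)|=|\gamma'(z)|$ on a strip. So $u_0$ is a real period of $\gamma''/\gamma'$, that is, $u_0\in2\pi\Z$. Hence $(0,V)$ is a period of $f$, and $V=n\V$ for some integer $n\ge1$. By~\eqref{eq:monodromy}, the rotation by $M^n$ fixes the image of $f$ pointwise, so it is the identity. Thus $\theta\in2\pi\Q$.
\end{proof}

\begin{corollary}
For every $\lambda\in(0,\lambda_0)$ there are real analytic isothermic tori with one generic family of planar curvature lines.
\end{corollary}
\begin{proof}
Take $w=w_0+\varepsilon\sin(2\pi v/\V)$ with $0<w_0<2\pi\lambda$, and $c=\sqrt{1-w'^2}>0$. The real part of $M$ is continuous in $(\varepsilon,\V)$. At $\varepsilon=0$ it equals $\cos(|W_1(w_0)|\V)$, and $W_1(w_0)\ne0$ because $0<\omega<\frac\pi4$. So for a small fixed $\varepsilon\ne0$, the function $\Re M=\pm\cos\frac\theta2$ is nonconstant on a compact interval of $\V$. It therefore takes a value with $\theta\in2\pi\Q$.
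\end{proof}

\end{document}
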